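# A three-point proof that the Minkowski rank is additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foertsch and Schroeder proved that the Minkowski rank is additive under products of metric spaces formed with a strictly convex norm. We derive this from one formula, obtained by applying strict convexity once to three collinear points. In independent sections we give short proofs of their other theorems, including an example where the Euclidean rank fails to be additive by an infinite amount. We also give an elementary proof that the affine rank is additive.

## 1. Introduction

Metric spaces are nonempty and vector spaces are real. The *Minkowski rank* $\operatorname{rank}_M X$ is the supremum of the dimensions of the normed spaces that embed isometrically in $X$. The *Euclidean rank* $\operatorname{rank}_E X$ is defined in the same way using Euclidean spaces.

A norm $\Psi$ on $\mathbb R^n$ is *absolute* if $\Psi(a)=\Psi(|a_1|,\dots,|a_n|)$. Such a norm is even and convex in each coordinate, so it is monotone for the coordinatewise order:

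**(M)** If $0\le a\le b$, then $\Psi(a)\le\Psi(b)$.

Hence, for metric spaces $(X_i,d_i)$, the formula
$$d_\Psi(x,y)=\Psi\big(d_1(x_1,y_1),\dots,d_n(x_n,y_n)\big)$$
defines a metric on $X=X_1\times\dots\times X_n$. The Euclidean norm gives the *standard product*. We use strict convexity of a norm in its usual form:

**(S)** If $\Psi(a+b)=\Psi(a)+\Psi(b)$, then one of $a,b$ is a nonnegative multiple of the other.

This is equivalent to strict convexity of the unit ball. Indeed, for $a,b\neq0$ the equality says that a proper convex combination of $a/\Psi(a)$ and $b/\Psi(b)$ has norm one.

**Theorem 1** (Foertsch–Schroeder [FS, Theorems 2 and 5]). *For every strictly convex absolute norm $\Psi$ on $\mathbb R^n$ and all metric spaces $X_1,\dots,X_n$,*
$$\operatorname{rank}_M(X_1\times\dots\times X_n,\,d_\Psi)=\sum_{i=1}^n\operatorname{rank}_M X_i .$$

Strict convexity cannot simply be dropped: the $\ell_1$-product of two rays contains a line [BFS].

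### Previous proofs

The difficulty is to show that a normed space in the product projects to a normed space in each factor. The simplest complete proof I know is that of [FS], given for general $\Psi$ by Bernig, Foertsch and Schroeder [BFS, §3]. Write $\alpha_i(a,v)$ for the distance in $X_i$ between the images of $a$ and $a+v$. That proof has four lemmas.

1. The identity $\alpha_i(a,v)=\alpha_i(a+v,v)$ follows from strict convexity.
2. The function $\alpha_i$ is homogeneous in $v$. This takes an induction, a second equality-case argument, an extension from integers to rationals, a continuity argument, and a separate step for negative scalars.
3. It is independent of $a$, since parallel lines stay a bounded distance apart.
4. It is subadditive in $v$.

Foertsch and Lytchak [FL] extended the projection statement, for standard products, to convex subsets of normed spaces. Their route uses the description of geodesics in products and a theorem of Hitzelberger and Lytchak [HL]. The proof of that theorem uses Finsler structures, the theorems of Rademacher and Fubini, and first variation formulas.

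### What is new

Section 2 is a complete proof of Theorem 1. It keeps two ideas of [FS]: equality in the triangle inequality, and the bounded distance between parallel lines. The change is to compare a segment directly with an *arbitrarily long adjacent* segment. This gives formula (2), from which homogeneity and translation invariance can both be read off.

The whole of step 2 above disappears. There is no induction, second equality case or rational approximation, and we never have to show that geodesics project to geodesics. (The equality case for unequal segments occurs in [BFS, §2], where it serves to prove uniqueness of geodesics. A related limit gives translation invariance in [PT].)

The remaining sections are complements, and none is needed for Theorem 1.

* Section 3 replaces the example in [FS] of Euclidean ranks $1$, $1$ and $\ge3$ by a simpler one, with ranks $1$, $1$ and $\infty$. It also reproves the Riemannian case.
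* Section 4 replaces the differentiation argument of [HL] by a four-point inequality. It deduces additivity of the affine rank for every strictly convex absolute norm.
* Section 5 gives a short direct proof of the characterization of products that preserve length spaces.

Thus all five theorems of [FS] are reproved. No result of the cited papers is used.

## 2. Proof of Theorem 1

If normed spaces $V_i$ embed isometrically in $X_i$, then $\prod V_i$, with the norm $\Psi(\|v_1\|,\dots,\|v_n\|)$, embeds isometrically in $X$. This proves "$\ge$".

For "$\le$", let $f=(f_1,\dots,f_n):V\to X$ be an isometric embedding of a normed space. Define pseudometrics $\rho_i(x,y)=d_i(f_i(x),f_i(y))$ on $V$ and put $D=(\rho_1,\dots,\rho_n)$. Then
$$\Psi(D(x,y))=\|y-x\|. \tag{1}$$

Fix $x,y\in V$ and $t>0$, and put $v=y-x$. For the three points $x,\ y,\ y+tv$, let $a=D(x,y)$ and $b=D(y,y+tv)$. The triangle inequality and (M) give
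$$\Psi(a+b)\ \ge\ \Psi\big(D(x,y+tv)\big)=(1+t)\|v\|=\Psi(a)+\Psi(b).$$
Since $\Psi(b)=t\Psi(a)$, property (S) gives $b=ta$. Therefore
$$|t\rho_i(x,y)-\rho_i(0,tv)|=|\rho_i(y,y+tv)-\rho_i(0,tv)|\le\rho_i(0,y)+\rho_i(tv,y+tv).$$
The right side is bounded in $t$, because $D(0,y)$ and $D(tv,y+tv)$ both have norm $\|y\|$. Dividing by $t$, we obtain
$$\boxed{\ \rho_i(x,y)=\lim_{t\to\infty}\frac{\rho_i\big(0,\,t(y-x)\big)}{t}.\ } \tag{2}$$

The right side of (2) is a function $p_i(y-x)$, and rescaling $t$ shows that $p_i$ is positively homogeneous. It is even and subadditive because $\rho_i$ is a pseudometric. So $p_i$ is a seminorm, and $f_i$ induces an isometric embedding of the normed space $V/\ker p_i$ in $X_i$. By (1), the kernels intersect in $\{0\}$, so $V$ injects linearly into $\prod_i V/\ker p_i$. Hence
$$\dim V\le\sum_i\dim(V/\ker p_i)\le\sum_i\operatorname{rank}_M X_i.\qquad\blacksquare$$

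## 3. The Euclidean rank

In this section products are standard. We use the following classical consequence of (S).

**(A)** An isometric embedding of a normed space into a strictly convex normed space preserves midpoints. Being continuous, it is affine.

The Euclidean rank is superadditive, since a product of Euclidean spaces is Euclidean. In [FS, Theorem 3], strict inequality is obtained from two perturbations of the Euclidean norm of $\mathbb R^3$ that vanish on a system of eight circles. We keep their idea of a Euclidean diagonal and use the $\ell_3$-norm.

**Theorem 2.** *Let $W$ be $\mathbb R^m$ with $m\geq1$, or the space of finitely supported real sequences. Let $|\cdot|$ be its Euclidean norm, and put*
$$p(x)=\Big(\sum_j|x_j|^3\Big)^{1/3},\qquad q(x)=\sqrt{3|x|^2-p(x)^2}.$$
*Then $(W,p)$ and $(W,q)$ are normed spaces of Euclidean rank $1$, and their product has Euclidean rank at least $\dim W$.*

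*Proof.* The norm $p$ is strictly convex, and $|x_j|\le p(x)\le|x|$. For $x\ne0$,
$$\frac{d^2}{dt^2}\Big|_{t=0}p(x+th)^2=\frac{4\sum_j|x_j|h_j^2}{p(x)}-\frac{2\big(\sum_jx_j|x_j|h_j\big)^2}{p(x)^4}\le4|h|^2 .$$
So $2|x|^2-p(x)^2$ is convex on every line missing $0$. On a line through $0$ it is a nonnegative quadratic form, hence also convex. Thus $q^2$ is a strictly convex function. As $q$ is absolutely homogeneous and positive off $0$, it is a strictly convex norm.

Since $p^2+q^2=3|\cdot|^2$, the map $x\mapsto(x,x)/\sqrt3$ embeds $(W,|\cdot|)$ isometrically in the product.

Suppose that one factor contains a Euclidean plane. By (A), either $p^2$ or $q^2$ is a quadratic form on some two-dimensional subspace $P$. In both cases $p^2$ is a quadratic form on $P$, so $p^3$ is $C^\infty$ on $P\setminus\{0\}$. Choose $h\in P$ and $k$ with $h_k\ne0$, and then $0\ne x\in P$ with $x_k=0$. For small $t$,
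$$p(x+th)^3=(\text{a polynomial in }t)+|t|^3\sum_{j:\,x_j=0}|h_j|^3 .$$
The last sum is positive, so this function is not $C^\infty$ at $0$, a contradiction. $\blacksquare$

**Proposition 3** ([FS, Theorem 1]). *For a connected Riemannian manifold $N$, we have $\operatorname{rank}_M N=\operatorname{rank}_E N$. Hence, by Theorem 1, the Euclidean rank is additive for Riemannian products.*

*Proof.* Let $f:V\to N$ be an isometric embedding of a normed space, and let $o=f(0)$. Each curve $t\mapsto f(tv)$ is a geodesic, so $f(tv)=\exp_o(tL(v))$ for a unique $L(v)\in T_oN$. Since the differential of $\exp_o$ at $0$ is the identity,
$$\|v-w\|=\lim_{t\downarrow0}\frac{d(f(tv),f(tw))}{t}=|L(v)-L(w)|.$$
By (A) and $L(0)=0$, the map $L$ is a linear isometric embedding. So $V$ is Euclidean. $\blacksquare$

## 4. Convex sets

In a bounded convex set one cannot let $t\to\infty$. The following result takes the place of (2). For metrics it is [HL, Lemma 4.1], the main step of that paper. See [FL, §3] for the extension to non-injective continuous maps. To my knowledge, the proof below is new.

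**Theorem 4.** *Let $\rho$ be a pseudometric on a nonempty convex subset $C$ of a vector space, and suppose that*
$$\rho\big(x,\,x+t(y-x)\big)=t\rho(x,y)\qquad(x,y\in C,\ 0\le t\le1). \tag{3}$$
*Then $\rho(x,y)=p(y-x)$ for a seminorm $p$ on the span of $C-C$.*

*Proof.* Let $x,y,x+w,y+w\in C$, and define $g(s,t)=\rho(x+sw,\,y+tw)$ on $[0,1]^2$. Applying (3) twice gives $\rho(x+sw,x+s'w)=|s-s'|\,\rho(x,x+w)$, and likewise for $y$. So $g$ is Lipschitz.

The segments $[x+sw,\ y+(t+\varepsilon)w]$ and $[x+(s+\varepsilon)w,\ y+tw]$ have the same midpoint. The triangle inequality through that midpoint, together with (3), gives
$$g(s,t)\le\tfrac12g(s,t+\varepsilon)+\tfrac12g(s+\varepsilon,t) \tag{4}$$
whenever all arguments lie in $[0,1]^2$. Start at $(s,s)$ and iterate (4) $N$ times with $\varepsilon=(1-s)/N$:
$$g(s,s)\le\sum_{k=0}^N2^{-N}\binom Nk\,g\big(s+k\varepsilon,\ s+(N-k)\varepsilon\big).$$
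Under these weights $k/N$ has mean $1/2$ and variance $1/(4N)$. Since $g$ is Lipschitz, letting $N\to\infty$ gives $g(s,s)\le g\big(\frac{1+s}2,\frac{1+s}2\big)$. Hence
$$g(0,0)\le g(\tfrac12,\tfrac12)\le g(\tfrac34,\tfrac34)\le\cdots\longrightarrow g(1,1).$$
Replacing $(x,y,w)$ by $(x+w,y+w,-w)$ gives the reverse inequality. So $\rho(x,y)=\rho(x+w,y+w)$.

Thus $p(y-x):=\rho(x,y)$ is well defined and even on the symmetric convex set $K=C-C$. By (3), it extends to an absolutely homogeneous function on $\bigcup_{\lambda>0}\lambda K=\operatorname{span}K$. For $u=y-x$ and $u'=y'-x'$ in $K$, the triangle inequality for the points $\frac{x+x'}2,\frac{y+x'}2,\frac{y+y'}2$ of $C$ gives $p(u+u')\le p(u)+p(u')$. By scaling, this holds on the whole span. $\blacksquare$

The *affine rank* of $X$ is the supremum of the dimensions of the convex subsets of normed spaces that embed isometrically in $X$. For the standard product, the next statement is [FL, Corollary 4.2].

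**Corollary 5.** *Theorem 1 also holds for the affine rank.*

*Proof.* Products of convex sets give "$\ge$". Conversely, let $f:C\to X$ be an isometric embedding of a convex subset of a normed space $V$. We may assume that $C$ contains $0$ and spans $V$. Define $\rho_i$ and $D$ as in Section 2.

For $z=x+t(y-x)$ with $0\le t\le1$, put $a=D(x,z)$, $b=D(z,y)$ and $c=D(x,y)$. Then $c\le a+b$, so
$$2\Psi(c)\le\Psi(c+a+b)\le\Psi(c)+\Psi(a+b)\le\Psi(c)+\Psi(a)+\Psi(b)=2\Psi(c).$$
By (S), $c=a+b$ and $a=tc$. So each $\rho_i$ satisfies (3) and comes from a seminorm $p_i$ on $V$.

The image of $C$ in $V/\ker p_i$ is a convex set of full dimension that embeds isometrically in $X_i$. The identity $\|v\|=\Psi(p_1(v),\dots,p_n(v))$ holds on $C-C$, hence on $V$. The dimension count of Section 2 finishes the proof. $\blacksquare$

## 5. Products that preserve length spaces

The following is [FS, Theorem 4]. The proof there rearranges paths and then establishes continuity, homogeneity and monotonicity in turn. The proof in [BFS] invokes a theorem on homogeneous length metrics. We obtain homogeneity directly, by the vertex argument familiar from the Shapley–Folkman lemma.

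**Theorem 6.** *Let $\Phi:[0,\infty)^n\to[0,\infty)$ be any function, and put $\Psi(a)=\Phi(|a_1|,\dots,|a_n|)$. Then $d_\Psi$ is a length metric for all length spaces $X_1,\dots,X_n$ if and only if $\Psi$ is a norm.*

*Proof.* Suppose that $\Psi$ is a norm. Join $x_i$ to $y_i$ by an $l_i$-Lipschitz path defined on $[0,1]$, with $l_i$ arbitrarily close to $d_i(x_i,y_i)$. By (M), the product path is $\Psi(l_1,\dots,l_n)$-Lipschitz. So $d_\Psi$ is a length metric.

Conversely, taking all $X_i=\mathbb R$ shows that $\Psi(x-y)$ is a length metric on $\mathbb R^n$. In particular, $\Psi$ is even, subadditive, and zero exactly at $0$. Taking each $X_i$ to be the Euclidean plane, and in it a triangle with sides $|v_i|,|v_i|,\lambda|v_i|$, gives
$$\Psi(\lambda v)\le2\Psi(v)\qquad(0\le\lambda\le1). \tag{5}$$

Fix $x\in\mathbb R^n$, $t\in[0,1]$ and $\delta>0$. Subdividing an almost shortest path from $0$ to $x$, write $x=u_1+\dots+u_N$ with $\Psi(u_j)\le\delta$ and $\sum_j\Psi(u_j)\le\Psi(x)+\delta$. The polytope
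$$\Big\{\lambda\in[0,1]^N:\ \sum_j\lambda_ju_j=tx,\quad\sum_j\lambda_j\Psi(u_j)=t\sum_j\Psi(u_j)\Big\}$$
contains $(t,\dots,t)$, so it has a vertex $\lambda$. At most $n+1$ coordinates of $\lambda$ lie in $(0,1)$. Otherwise those coordinates could be perturbed in two opposite directions while keeping the $n+1$ linear equations. Applying (5) to these coordinates, we get
$$\Psi(tx)\le\sum_j\Psi(\lambda_ju_j)\le t\big(\Psi(x)+\delta\big)+2(n+1)\delta .$$
So $\Psi(tx)\le t\Psi(x)$ for all $t\in[0,1]$. Equality follows from $\Psi(x)\le\Psi(tx)+\Psi((1-t)x)$. For $t>1$, apply this equality to the vector $tx$ and the scalar $1/t$. Hence $\Psi$ is a norm. $\blacksquare$

## References

Theorem and section numbers refer to the arXiv versions.

[BFS] A. Bernig, T. Foertsch and V. Schroeder, *Non standard metric products*, Beiträge Algebra Geom. 44 (2003), 499–510. arXiv:math/0208196.

[FL] T. Foertsch and A. Lytchak, *The de Rham decomposition theorem for metric spaces*, Geom. Funct. Anal. 18 (2008). arXiv:math/0605419.

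[FS] T. Foertsch and V. Schroeder, *Minkowski- versus Euclidean rank for products of metric spaces*, Adv. Geom. 2 (2002). arXiv:math/0102107.

[HL] P. Hitzelberger and A. Lytchak, *Spaces with many affine functions*, Proc. Amer. Math. Soc. 135 (2007). arXiv:math/0511583.

[PT] A. Papadopoulos and M. Troyanov, *Weak Minkowski spaces*. arXiv:1310.8398.
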